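\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\bC{{\mathbb C}}
\def\bK{{\mathbb K}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\A{{\cal A}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\T{{\cal T}}
\def\Z{{\cal Z}}
\def\cH{{\cal H}}
\def\cE{{\cal E}}
\def\cO{{\cal O}}
\def\cP{{\cal P}}
\def\End{{\mathrm{End}}}
\def\Hom{{\mathrm{Hom}}}
\def\rk{{\mathrm{rk}}\,}

\begin{document}

\vspace*{0.5cm}
\begin{center}
{\Large \bf Stable bundles on the irreducible components\\[4pt]
of the Hitchin fibres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.0cm}

\begin{abstract}
The cotangent bundle of the moduli space of stable vector bundles on a curve
of genus $g\geq 2$ is dense in the moduli space of semistable Higgs bundles.
We prove that it is dense in \emph{every fibre} of the Hitchin map, in
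particular in the nilpotent cone, for any rank $n$ and any degree congruent
to $0$ or $\pm1$ modulo $n$. This covers the $SL_n$ Hitchin system and
extends a rank two theorem of Thaddeus to all ranks.
The main tool is a min-max formula for the number of sections of a general
twist of a bundle by the centralizer of its Higgs field.
The formula also extends Beauville's criterion for the existence of a theta
divisor from nodal curves to arbitrary, possibly non-reduced, curves on
smooth surfaces.
\end{abstract}

\newpage

\section{Introduction with a brief review of the Hitchin fibration}

The Hitchin system \cite{Hi} was introduced as a completely integrable system
on the cotangent bundle of the moduli space of stable vector bundles on a
curve. Its level sets are not compact. They become compact when the phase
space is enlarged to the moduli space of semistable Higgs bundles
\cite{Ni,Si}, which is the setting of most later work on the subject.

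The question studied here is whether this enlargement only adds boundary
points to each level set, or whether it can create whole new irreducible
components. Our main purpose is to show that it creates none in degree zero
and in degree $\pm1$, whatever the rank. Our second purpose is to prove the
corresponding statement about theta divisors on non-reduced curves, on which
the first result rests.

To formulate the question and to fix notation, we recall a few definitions.
Let $X$ be a connected smooth projective curve over $\bC$, of genus $g$, with
canonical bundle $K_X$ and Jacobian $J=\mathrm{Pic}^0(X)$. A Higgs bundle is
a vector bundle $E$ on $X$ together with a map
\be
\Phi: E\rightarrow E\otimes K_X .
\label{1.1}\ee
It is semistable (resp.\ stable) if the slope $\mu=\deg/\mathrm{rk}$ satisfies
$\mu(F)\leq\mu(E)$ (resp.\ $\mu(F)<\mu(E)$) for all proper non-zero
$\Phi$-invariant subbundles $F$. For $g\geq2$, let $\M$ be the moduli space of
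semistable Higgs bundles of rank $n$ and degree $d$, and let $\N$ be the moduli
space of stable vector bundles with the same invariants. The Higgs bundles
whose underlying bundle is stable form the open subset $T^*\N\subset\M$.
The characteristic polynomial of $\Phi$ defines the proper Hitchin map
\be
h:\M\rightarrow\A:=\bigoplus_{i=1}^n H^0(X,K_X^i),
\qquad
\dim\A=\dim\N=n^2(g-1)+1 .
\label{1.2}\ee
The fibre $h^{-1}(0)$ is called the nilpotent cone.

If the spectral curve of $a\in\A$ is integral, then $h^{-1}(a)$ is irreducible,
and it meets $T^*\N$ because very stable bundles exist \cite{La,BNR}.
Other fibres can have many components. Those of the nilpotent cone have been
described and counted in \cite{BGGH,Bo,Se}. They are labelled by
$\bC^*$-fixed points, and the underlying bundles of these fixed points are
typically very unstable. Thaddeus \cite{Th} (see also \cite[Section 8]{Br})
showed that in rank two each component nevertheless contains a Higgs bundle
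whose underlying bundle is stable. The resulting subvarieties of $\N$ were
studied in \cite{PP}, and components of length two in higher rank in
\cite{PN}. As far as we know, the question has remained open in general
rank. Our answer is that
\be
\overline{h^{-1}(a)\cap T^*\N}=h^{-1}(a)
\quad\hbox{for all }a\in\A,
\qquad\hbox{if }\ d\equiv0,\pm1 \pmod n .
\label{1.3}\ee
This is Theorem 3 below.

We move inside a fibre by regluing $E$ with local automorphisms that commute
with $\Phi$. We call the result a twist of $E$. The subbundles preserved by
all local endomorphisms commuting with $\Phi$ are called characteristic.
They are finite in number and survive under twisting. The formula behind
(\ref{1.3}) is
\be
\min_{E'} h^0(E')=\max_{F}\chi(F),
\label{1.4}\ee
where $E'$ runs over the connected family of twists of $E$, and $F$ runs over
the characteristic subbundles, including $0$. Theorem 1 gives (\ref{1.4})
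together with a bound on the codimension of the loci where $h^0$ jumps.

For line bundles on a nodal curve, the case $\chi=0$ of (\ref{1.4}) is
Beauville's criterion \cite[Lemma 2.1]{Be1}, which underlies the theory of the
theta divisor on compactified Jacobians \cite{Al,Ca}. Proposition 1 extends
it to all pure one-dimensional sheaves on smooth surfaces.
Several ingredients of our proofs come from earlier work.
The infinitesimal step is the Petri map argument of Brill-Noether theory
\cite{ACGH}, used in a way reminiscent of Schofield's computation of generic
Hom spaces for quivers \cite{Sch}. Testing stability on the intersection of a
Brill-Noether locus with an orbit of $J$ follows Beauville's work on direct
images \cite{Be2}. The lines used in Subsection 3.2 are Hecke curves in the
sense of \cite{NR}.

The paper is organized as follows. In Section 2 we introduce twists, prove
(\ref{1.4}) and apply it to curves on surfaces. Section 3 deals with Higgs
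bundles. We first bound the instability of a general twist in any degree,
then pass from semistability to stability in degree zero, and finally prove
(\ref{1.3}). Section 4 summarizes the results. The standard facts that we use
are collected in Appendix A.

\medskip
\noindent
{\em Remark 1.}
We do not prove (\ref{1.3}) for the other residues of $d$ modulo $n$, which
first occur for $n=4$. For those we only show that every component of every
fibre contains a Higgs bundle whose underlying bundle has all its
Harder-Narasimhan slopes strictly between $\lfloor d/n\rfloor$ and
$\lceil d/n\rceil$.

\section{The cohomology of a general twist}

In this section the genus of $X$ is arbitrary. We set up the twists in
Subsection 2.1, prove the min-max formula in Subsection 2.2, and deduce the
result on theta divisors in Subsection 2.3.

\subsection{Twists and characteristic subbundles}

Let $E$ be a vector bundle on $X$, and let $V$ be its generic fibre, a vector
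space over $\bK=\bC(X)$. Let $\Z$ be a subbundle of the endomorphism bundle
of $E$ that contains the identity and is closed under composition. We call a
subbundle $F\subset E$ \emph{characteristic} if it is preserved by $\Z$.
Equivalently, the generic fibre of $F$ is a submodule of $V$ for the generic
fibre $\Z_\bK$ of $\Z$. Throughout we assume that
\be
E \hbox{ has only finitely many characteristic subbundles.}
\label{2.1}\ee

The assumption holds if $\Z_\bK=\End_R(V)$, where $R$ is a commutative
$\bK$-algebra that is a finite product of Artinian quotients of discrete
valuation rings (cf.\ \cite{FHL}). Indeed, $V$ is then a direct sum of cyclic
$R$-modules, each of which has finitely many submodules. Both $R$ and the
projections onto the summands act through $\Z_\bK$. Hence a
$\Z_\bK$-submodule is a direct sum of $R$-submodules of these summands.
In particular, (\ref{2.1}) holds if $\Z$ is the centralizer of a Higgs field
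$\Phi$: trivialize $K_X$ generically and take $R=\bK[\Phi]$.
In this case every characteristic subbundle is $\Phi$-invariant.

The units of $\Z$ form a smooth affine group scheme $\Z^\times$ over $X$ with
connected fibres, since they are the complement of the locus $\det=0$ in the
vector bundle $\Z$. The $\Z^\times$-torsors on $X$ therefore form a smooth
algebraic stack, locally of finite type \cite[Proposition 1]{He}.
Let $\T$ be the connected component of the trivial torsor. Being smooth and
connected, it is irreducible.

A point $t\in\T$ defines associated bundles $E_t$ and $\Z_t$, where
$\Z^\times$ acts on $\Z$ by conjugation. We call $E_t$ a \emph{twist} of $E$.
The pair $(E_t,\Z_t)$ is \'etale locally isomorphic to $(E,\Z)$.
Twisting gives a bijection $F\mapsto F_t$ between the characteristic
subbundles of $E$ and those of $E_t$. The number $\chi(F_t)=\chi(F)$ does not
depend on $t$, because $\T$ is connected. If $\Z$ is the centralizer of
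$\Phi$, then $E_t$ inherits a Higgs field $\Phi_t$ with the same
characteristic polynomial, and $\Z_t$ is the centralizer of $\Phi_t$.

The first order deformations of $t$ are given by $H^1(\Z_t)$. The induced
deformation of $F_t$ is the image of the given class in $H^1(\End F_t)$.
By a \emph{complete family} we mean a smooth irreducible variety $S$ with a
morphism to $\T$ whose Kodaira-Spencer map
\be
T_tS\rightarrow H^1(\Z_t)
\label{2.2}\ee
is surjective at every $t\in S$. Any irreducible smooth chart of $\T$ is an
example. We say that a general twist has a certain property if the property
holds on a non-empty open part of $\T$. For an open condition, this amounts
to the existence of one twist satisfying it.

We shall use two simple observations.
First, $E_t\otimes N$ is again a twist for $N\in J$, and if $S$ is a complete
family, then so is $S\times J$. A closed subset of codimension at least $c$ in
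$S\times J$ meets $\{t\}\times J$ in codimension at least $c$ for general
$t\in S$. Here and below, the empty set has infinite codimension.
Second, transposition makes the opposite algebra of $\Z$ act on
$E^*\otimes K_X$. The twists of this bundle are the bundles
$E_t^*\otimes K_X$, with the same complete families, and its characteristic
subbundles are the bundles $(E/F)^*\otimes K_X$.

\subsection{The min-max formula}

For a non-zero characteristic subbundle $G\subset E$ put
\be
\chi_+(G):=\max\{\chi(F)\,\vert\, 0\neq F\subset G,\ F \hbox{ characteristic}\}.
\label{2.3}\ee
Our basic result is the following.

\medskip
\noindent
{\bf Theorem 1.}
{\em Assume (\ref{2.1}). Let $S$ be a complete family, let $G$ be a non-zero
characteristic subbundle and let $k\geq1$. Then
\be
\mathrm{codim}\,\{t\in S\,\vert\, h^0(G_t)\geq k\}\ \geq\ k-\chi_+(G).
\label{2.4}\ee
In particular, a general twist satisfies $h^0(E_t)=\max\{0,\chi_+(E)\}$.}

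\medskip

For a section $\phi\in H^0(E_t)$, let $F(\phi)$ be the smallest characteristic
subbundle of $E_t$ that contains $\phi$. It is the saturation of the subsheaf
$\Z_t\,\phi$. The proof of the theorem depends on the next two lemmas.

\medskip
\noindent
{\bf Lemma 1.}
{\em For any $t$ and any characteristic subbundle $G$, there is a section
$\phi\in H^0(G_t)$ such that $F(\phi)\subset G_t$ and
$H^0(F(\phi))=H^0(G_t)$.}

\medskip
\noindent
{\bf Lemma 2.}
{\em Let $B$ be an irreducible closed subvariety of codimension $c$ in a
complete family $S$. For general $t\in B$ there is a subspace
$T\subset H^1(\Z_t)$ of codimension at most $c$ with the following property.
For every $\phi\in H^0(E_t)$, the map $w\mapsto w\phi$ induces a surjection
\be
H^1(\Z_t)/T\longrightarrow H^1(F(\phi)).
\label{2.5}\ee
In particular, $h^1(F(\phi))\leq c$.}

\medskip
\noindent
{\em Proof of Lemma 1 and Lemma 2.}
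The vector space $H^0(G_t)$ is the union of the subspaces $H^0(F(\phi))$,
$\phi\in H^0(G_t)$. By (\ref{2.1}) there are finitely many of them, so one of
them is the whole space. This proves Lemma 1.

Again by (\ref{2.1}), there is a dense smooth open subset of $B$ on which
$h^0(F_t)$ is constant for every characteristic $F$. Take $t$ in this subset,
and let $T$ be the image of $T_tB$ under (\ref{2.2}). It has codimension at
most $c$. By (A1) of the appendix, $w\phi=0$ in $H^1(F_t)$ whenever $F$ is
characteristic, $\phi\in H^0(F_t)$ and $w\in T$. Thus (\ref{2.5}) is well
defined. The sheaf map $\Z_t\rightarrow F(\phi)$, $w\mapsto w\phi$, has
torsion cokernel. On a curve such a map is surjective on $H^1$. {\em Q.E.D.}

\medskip
\noindent
{\em Proof of Theorem 1.}
Let $B$ be an irreducible component of the locus in (\ref{2.4}), of
codimension $c$, and let $t\in B$ be general. Choose $\phi$ as in Lemma 1.
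It is non-zero since $k\geq1$. Lemma 2 gives
\be
k\leq h^0(G_t)=h^0(F(\phi))=\chi(F(\phi))+h^1(F(\phi))\leq\chi_+(G)+c ,
\label{2.6}\ee
which is (\ref{2.4}). Taking $G=E$ and $k=\max\{0,\chi_+(E)\}+1$, we obtain
the upper bound for $h^0$ of a general twist. The lower bound holds for every
twist, because $h^0(E_t)\geq h^0(F_t)\geq\chi(F)$. {\em Q.E.D.}

\medskip
\noindent
{\em Remark 2.}
Condition (\ref{2.1}) cannot be dropped. If $\Z=\cO_X$, then every subbundle
is characteristic and the twists are the bundles $E\otimes N$, $N\in J$.
Raynaud \cite{Ra} constructed semistable bundles with $\chi(E)=0$ for which
all these twists have non-zero sections.

\subsection{Theta divisors for curves on surfaces}

Let $Y$ be a smooth projective surface and let $\cE$ be a pure
one-dimensional sheaf on $Y$ with $\chi(\cE)=0$. Then $\cE$ is semistable if
and only if all its subsheaves have $\chi\leq0$. This is certainly the case if
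$H^0(\cE)=0$. In the moduli space of such semistable sheaves, the condition
$H^0(\cE)\neq0$ defines the theta locus. The support map sends $\cE$ to its
support, regarded as an effective divisor with multiplicities.

\medskip
\noindent
{\bf Proposition 1.}
{\em A pure one-dimensional sheaf $\cE$ on $Y$ with $\chi(\cE)=0$ is
semistable if it has no cohomology. Conversely, if it is semistable, then it
belongs to an irreducible family of pure sheaves with the same support divisor
whose general member has no cohomology. Hence the theta locus contains no
irreducible component of any fibre of the support map.}

\medskip
\noindent
{\em Proof.}
Only the converse needs an argument. Let $C$ be the support divisor of $\cE$
and choose a finite morphism $p:C\rightarrow\bP^1$. Put $X=\bP^1$ and
$E=p_*\cE$, which is a vector bundle since $\cE$ is pure. Let $\Z$ be the
sheaf of endomorphisms of $E$ that commute with $p_*\cO_C$. The generic fibre
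of $p_*\cO_C$ is the product of the local rings of $C$ at its generic points,
and these are Artinian quotients of discrete valuation rings. Therefore
(\ref{2.1}) holds.

The twists of $E$ are $p_*\cO_C$-modules, locally isomorphic to $E$. They
define a flat family of pure sheaves on $Y$ with support divisor $C$.
The characteristic subbundles of $E$ are $p_*\cO_C$-submodules, so they
correspond to subsheaves of $\cE$. Thus $\chi_+(E)\leq0$, and by Theorem 1 a
general twist has $h^0=h^1=0$.

For the last statement, take a point of the fibre that lies on the given
component and on no other, and let $\cE$ represent it. The semistable twists
of $\cE$ form an irreducible family through this point, so they all map into
the given component. {\em Q.E.D.}

\section{The case of Higgs bundles}

From now on $(E,\Phi)$ is a Higgs bundle of rank $n$ and degree $d$, and $\Z$
is the centralizer of $\Phi$. Since $\chi(F)/\rk F=\mu(F)+1-g$, stability can
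be expressed by Euler characteristics instead of degrees. Tensoring with a
fixed line bundle commutes with twisting and allows us to change $\chi(E)$ by
any multiple of $n$.

\subsection{The instability of a general twist}

\noindent
{\bf Proposition 2.}
{\em Let $g\geq1$ and let $(E,\Phi)$ be semistable.
If $n$ divides $d$, then a general twist $E_t$ is a semistable vector bundle.
Otherwise all Harder-Narasimhan slopes of a general twist lie strictly between
$\lfloor d/n\rfloor$ and $\lceil d/n\rceil$. In particular, a general twist is
a stable vector bundle if $d\equiv\pm1\pmod n$.}

\medskip
\noindent
{\em Proof.}
If $n$ divides $d$, we arrange that $\chi(E)=0$. Characteristic subbundles are
$\Phi$-invariant, so $\chi_+(E)\leq0$. By Theorem 1 a general twist has no
sections, and hence no subbundle with $\chi>0$.

Otherwise we arrange that $-n<\chi(E)<0$. Now $\chi_+(E)\leq-1$.
We apply (\ref{2.4}) with $G=E$ and $k=1$ to a complete family of the form
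$S\times J$. It shows that for general $t\in S$ the set
\be
\{N\in J\,\vert\, H^0(E_t\otimes N)\neq0\}
\label{3.1}\ee
has codimension at least two in $J$. If $E_t$ had a non-zero subbundle with
$\chi\geq0$, then (\ref{3.1}) would contain a non-zero divisor, by (A2).
Thus every non-zero subbundle of $E_t$ has $\chi<0$. This is the upper bound
on the slopes, and the lower bound follows by applying it to the dual Higgs
bundle.

If $\chi(E)=-1$, then a subbundle $F\subset E_t$ of rank $0<r<n$ satisfies
$\chi(F)/r\leq-1/r<-1/n$, so $E_t$ is stable. The remaining case follows by
duality. {\em Q.E.D.}

\subsection{Stability in degree zero}

When $n$ divides $d$, Proposition 2 gives only semistability. To obtain
stability it will be enough to treat nilpotent Higgs fields.

\medskip
\noindent
{\bf Theorem 2.}
{\em Let $g\geq2$, and let $(E,\Phi)$ be a stable Higgs bundle such that
$\Phi$ is nilpotent and $n$ divides $d$. Then a general twist $E_t$ is a stable
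vector bundle.}

\medskip

There is nothing to prove if $\Phi=0$. We therefore assume that
\be
\chi(E)=0,\qquad \Phi^m=0\neq\Phi^{m-1}\quad\hbox{with}\quad m\geq2 .
\label{3.2}\ee
Let $I\subset E$ be the subbundle generically spanned by the image of
$\Phi^{m-1}$, and let $I'\subset E$ be the kernel of $\Phi^{m-1}$. Both are
characteristic, and $0\neq I\subset I'\neq E$. Since $\Phi$ kills $I$ and maps
$E$ into $I'\otimes K_X$, the bundle
\be
\cH:=(E/I')^*\otimes I
\label{3.3}\ee
is contained in $\Z$, and its square is zero.

A vector of $V$ that is not killed by $\Phi^{m-1}$ generates a free module of
rank one over $\bK[y]/(y^m)$, where $y$ acts as $\Phi$. This module is a
direct summand of $V$, so the vector generates $V$ over $\Z_\bK$. The same
applies to every twist, and consequently
\be
F(\phi)=E_t\quad\hbox{for all }\phi\in H^0(E_t)\setminus H^0(I'_t).
\label{3.4}\ee
Stability gives $\chi_+(I')\leq-1$. By Theorem 1, applied to $I'\subset E$
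and to $(E/I)^*\otimes K_X\subset E^*\otimes K_X$, in any complete family and
for any $k\geq1$ we have
\be
\mathrm{codim}\,\{t\,\vert\,h^0(I'_t)\geq k\}\geq k+1,
\qquad
\mathrm{codim}\,\{t\,\vert\,h^1(E_t/I_t)\geq k\}\geq k+1 .
\label{3.5}\ee

A strictly semistable bundle has a decomposable theta divisor on $J$. We shall
exclude this by placing the theta divisor in a linear pencil. The necessary
preparation is contained in the next two lemmas.

\medskip
\noindent
{\bf Lemma 3.}
{\em In any complete family, the locus where $h^0(E_t)\geq2$ has codimension
at least three.}

\medskip
\noindent
{\bf Lemma 4.}
{\em There is a family of twists $E^{(s)}$, $s\in\bA^1$, with the following
properties.

\noindent
(i) The set $\{N\in J\,\vert\,h^0(E^{(0)}\otimes N)\geq2\}$ has codimension at
least three in $J$.

\noindent
(ii) The theta divisor of $E^{(s)}$ is cut out by $\tau_0+s\tau_1$, where
$\tau_0$ and $\tau_1$ are non-zero sections of a fixed line bundle on $J$
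whose divisors have no common component.}

\medskip
\noindent
{\em Proof of Lemma 3.}
Suppose that the locus has a component $B$ of codimension at most two. Take a
general point $t\in B$ and the subspace $T$ of Lemma 2. Put
$W:=H^1(\Z_t)/T$, so that $\dim W\leq2$. By (\ref{3.5}),
\be
h^0(I'_t)\leq1,\qquad h^1(E_t/I_t)\leq1 .
\label{3.6}\ee
Hence there is a section $\phi\in H^0(E_t)\setminus H^0(I'_t)$. By (\ref{3.4})
and Lemma 2, any such section defines a surjection $W\rightarrow H^1(E_t)$.
As $h^1(E_t)=h^0(E_t)\geq2$, the three spaces $W$, $H^0(E_t)$ and $H^1(E_t)$
all have dimension two, and these surjections are isomorphisms.

Each $\psi\in H^0(E_t)$ defines a map $W\rightarrow H^1(E_t)$,
$w\mapsto w\psi$. Its determinant is a quadratic form on the plane
$H^0(E_t)$, so it vanishes at some $\psi\neq0$. By the preceding paragraph
$\psi\in H^0(I'_t)$. Therefore $F(\psi)\subset I'_t$, and
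\be
h^1(F(\psi))=h^0(F(\psi))-\chi(F(\psi))\geq2 .
\label{3.7}\ee
It follows that the surjection $W\rightarrow H^1(F(\psi))$ of Lemma 2 is an
isomorphism. Since $\cH_t$ kills $\psi$, the image of $H^1(\cH_t)$ in
$H^1(\Z_t)$ must lie in $T$.

We now evaluate on $\phi$ instead. We obtain that the composition
\be
H^1(\cH_t)\longrightarrow H^1(I_t)\longrightarrow H^1(E_t)
\label{3.8}\ee
is zero. The first arrow is surjective, because $\phi$ has non-zero image in
$E_t/I'_t$ and so the sheaf map $\cH_t\rightarrow I_t$ is generically
surjective. Thus the second arrow is zero, and $h^1(E_t/I_t)=h^1(E_t)=2$.
This contradicts (\ref{3.6}). {\em Q.E.D.}

\medskip
\noindent
{\em Proof of Lemma 4.}
We apply Theorem 1, (\ref{3.5}) and Lemma 3 to a complete family $S\times J$,
and replace $E$ by $E_t$ for a general $t\in S$. After this replacement,
$\Theta_E=\{N\in J\,\vert\,H^0(E\otimes N)\neq0\}$ is a divisor, non-zero by
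(A2). Moreover, property (i) holds for $E^{(0)}:=E$, and the conditions
$H^0(I'\otimes N)\neq0$ and $H^1((E/I)\otimes N)\neq0$ define subsets of
codimension at least two in $J$.

Choose a general point $N_j$ on each irreducible component of $\Theta_E$.
The spaces $H^0(E\otimes N_j)$ and $H^0(K_X\otimes E^*\otimes N_j^{-1})$ are
one-dimensional. Let $\phi_j$ and $\phi_j'$ be their generators. Then $\phi_j$
does not lie in $I'\otimes N_j$, and $\phi_j'$ does not vanish on $I$.
Since there are finitely many $j$, we can choose rational sections $v$ of $I$
and $v^*$ of $(E/I')^*$ such that all the rational one-forms
\be
\omega_j:=\phi_j'(v)\,v^*(\phi_j)
\label{3.9}\ee
are non-zero. Pick a point $x\in X$ at which $v$, $v^*$ and all the $\omega_j$
are regular and non-vanishing, and let $z$ be a local parameter at $x$.

The endomorphism $u:=v\otimes v^*$ is a section of $\cH\subset\Z$ near $x$,
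and $u^2=0$. Thus $1+su/z$ is a section of $\Z^\times$ on a punctured
neighbourhood of $x$. We use it as a transition function to define the twist
$E^{(s)}$. Since $v^*(v)=0$, there is a local basis $e_1,\ldots,e_n$ of $E$ with
$e_1=v$ in which $v^*$ is the coordinate dual to $e_2$. The bundle $E^{(s)}$
agrees with $E$ away from $x$, and at $x$ it has the basis
\be
e_1,\quad e_2+s\,z^{-1}e_1,\quad e_3,\ \ldots,\ e_n .
\label{3.10}\ee
Let $E^+\supset E$ be the bundle with basis $z^{-1}e_1,e_2,\ldots,e_n$ at $x$.
Let $\lambda_1$ and $\lambda_2$ be the first two coordinates on the fibre
$E^+_x$. Then
\be
E^{(s)}=\ker\bigl(\lambda_1-s\lambda_2: E^+\rightarrow\bC_x\bigr).
\label{3.11}\ee

Choose an effective divisor $D$ on $X$, not containing $x$, such that
$H^1(E^+(D)\otimes N)=0$ for all $N\in J$. The cohomology of
$E^{(s)}\otimes N$ is computed by the map
\be
H^0(E^+(D)\otimes N)\longrightarrow
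H^0\bigl((E^+(D)\otimes N)\vert_D\bigr)\oplus N_x ,
\label{3.12}\ee
whose last component is $\lambda_1-s\lambda_2$. With the help of a Poincar\'e
bundle, (\ref{3.12}) becomes a map between vector bundles of equal rank on
$J$, and these bundles do not depend on $s$. Only one row of the map depends
on $s$, so its determinant has the form $\tau_0+s\tau_1$. The divisor of
$\tau_0$ is $\Theta_E$.

It remains to show that $\tau_1(N_j)\neq0$ for all $j$. If $\tau_1(N_j)=0$,
then $h^0(E^{(s)}\otimes N_j)\geq1$ for all $s$, with equality near $s=0$.
Up to sign, the Kodaira-Spencer class at $s=0$ is the class of the principal
part $u/z$. By (A1) it annihilates $\phi_j$. Pairing with $\phi_j'$ by Serre
duality gives $\mathrm{Res}_x(\omega_j/z)=0$, contrary to the choice of $x$.
{\em Q.E.D.}

\medskip
\noindent
{\em Proof of Theorem 2.}
Consider the family of Lemma 4. Let $\tilde E$ be its generic member, defined
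over the field $\kappa=\bC(s)$. As stability is an open condition, it suffices
to prove that $\tilde E$ is stable over the algebraic closure $\bar\kappa$.

We first show that the theta divisor of $\tilde E$ is a prime divisor on
$J_\kappa$. Over the open set $\tau_1\neq0$, the divisor of $\tau_0+s\tau_1$ in
$\bA^1\times J$ is the graph of the non-constant function $-\tau_0/\tau_1$.
The rest of it lies over $\{\tau_0=\tau_1=0\}$ and has codimension at least
two. So this divisor is prime and dominates $\bA^1$. Its generic fibre is
therefore prime.

Since $\tilde E$ has a theta divisor, it is semistable. Suppose that it is not
stable over $\bar\kappa$. Let $F$ be the sum of all its stable subbundles with
$\chi=0$. This is a non-zero polystable subbundle. Being canonical, it is
invariant under the Galois group and hence defined over $\kappa$.

We claim that $F$ is stable over $\bar\kappa$. If not, then $\tilde E$ contains
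a direct sum $F_1\oplus F_2$ of non-zero bundles with $\chi=0$. By (A2) their
theta divisors are ample. As $g\geq2$, they meet in a non-empty set of
codimension at most two, on which $h^0(\tilde E\otimes N)\geq2$. On the other
hand, the locus $h^0\geq2$ is closed in $\bA^1\times J$, hence proper over
$\bA^1$. By Lemma 4 (i) and semicontinuity of the fibre dimension, its generic
fibre has codimension at least three. This contradiction proves the claim.

Thus $F\neq\tilde E$, and (A2) gives the decomposition
\be
\Theta_{\tilde E}=\Theta_F+\Theta_{\tilde E/F}
\label{3.13}\ee
into non-zero effective divisors on $J_\kappa$. This is impossible, since the
left hand side is prime. {\em Q.E.D.}

\subsection{The components of the Hitchin fibres}

We can now prove the statement announced in (\ref{1.3}).

\medskip
\noindent
{\bf Theorem 3.}
{\em Let $X$ be a connected smooth complex projective curve of genus $g\geq2$.
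Let $n\geq1$ be arbitrary and let $d\equiv0$, $1$ or $-1\pmod n$. Then every
irreducible component of every fibre of the Hitchin map $h:\M\rightarrow\A$
contains a Higgs bundle whose underlying vector bundle is stable.
Equivalently, $T^*\N$ is dense in every fibre of $h$.}

\medskip
\noindent
{\em Proof.}
Let $Z$ be an irreducible component of $h^{-1}(a)$, and let $(E,\Phi)$
represent a point of $Z$ that lies on no other component. The twists
$(E_t,\Phi_t)$ that are semistable Higgs bundles form an open, hence
irreducible, substack of $\T$. It maps to $h^{-1}(a)$, and its image contains
the chosen point. The image therefore lies in $Z$. If $d\equiv\pm1\pmod n$,
the theorem now follows from Proposition 2. In any degree, the same argument
proves the assertion made in Remark 1.

Let $n$ divide $d$, and put $\delta=n^2(g-1)+1$. Suppose first that $a=0$.
By (A3), the strictly semistable locus contains no component of the nilpotent
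cone. We may thus take $(E,\Phi)$ to be stable, and Theorem 2 shows that $Z$
meets $T^*\N$.

Finally, let $a\neq0$ and suppose that $Z$ does not meet $T^*\N$. The group
$\bC^*$ acts on $\M$ by scaling $\Phi$. It preserves the open set $T^*\N$, and
$h$ is equivariant for an action on $\A$ with positive weights. Hence the
closure $\hat Z$ of $\bC^*\cdot Z$ does not meet $T^*\N$ either. By (A3),
$\dim\hat Z\geq\delta+1$. Since $h$ is proper, it maps $\hat Z$ onto the curve
$\overline{\bC^*\cdot a}$, which contains $0$. So $\hat Z\cap h^{-1}(0)$ has
dimension at least $\delta$. By (A3) it contains a component of the nilpotent
cone, which contradicts the case $a=0$. {\em Q.E.D.}

\medskip
\noindent
{\em Remark 3.}
The theorem also holds with fixed determinant and trace-free Higgs field, and
in particular for the group $SL_n$. Indeed, let $\M_0$ be the corresponding
moduli space. Tensoring with line bundles and adding scalar Higgs fields
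identifies $\M$ with the quotient of $\M_0\times T^*J$ by the finite group
$J[n]$. For $a$ with vanishing trace term, this identifies $h^{-1}(a)$ with
the quotient of the product of $J$ and the fibre of $\M_0$ over $a$.
Stability of the underlying bundle is unaffected by these operations.

\medskip

The nilpotent cone is Lagrangian \cite{La}. Every irreducible closed conic
Lagrangian subvariety of $T^*\N$ is the conormal variety of its projection
to $\N$. Theorem 3 therefore has the following consequence.

\medskip
\noindent
{\bf Corollary.}
{\em Under the assumptions of Theorem 3, every irreducible component of the
nilpotent cone is the closure in $\M$ of the conormal variety of a unique
irreducible closed subvariety of $\N$. Distinct components give distinct
subvarieties.}

\section{Conclusion}

We have shown that passing from $T^*\N$ to the moduli space of Higgs bundles
creates no new components in the level sets of the Hitchin system, in any rank
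and in the degrees $0$ and $\pm1$. In these degrees the descriptions of the
components of the nilpotent cone in \cite{BGGH,Bo,Se} are thus also
descriptions of the conormal varieties that make up the nilpotent cone of
Hitchin's original phase space. The proof rests on the min-max formula of
Theorem 1, which also gives Beauville's criterion for all curves on smooth
surfaces (Proposition 1).

Our method tests stability against line bundles, and this is the reason for
the restriction on the degree. Other degrees would require test bundles of
higher rank, as in Beauville's conjecture on direct images of general line
bundles \cite{Be2}. For these degrees, and for structure groups of other
types, the density of the cotangent bundle in all fibres is not settled by
our arguments.

\appendix

\section{Standard facts used in the proofs}

We list here the known results referred to in the text.

\medskip
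\noindent
{\bf (A1) Deformation of sections.}
Let $(F_t)_{t\in B}$ be a family of vector bundles on $X$ over a smooth variety
$B$, with $h^0(F_t)$ constant. If $w\in H^1(\End F_t)$ is the Kodaira-Spencer
class of a tangent vector to $B$ at $t$, then $w\phi=0$ in $H^1(F_t)$ for all
$\phi\in H^0(F_t)$.

Indeed, by Grauert's theorem every $\phi$ extends to a section of the family
over a neighbourhood of $t$. The cup product $w\phi$ is the obstruction to
extending $\phi$ to first order (cf.\ \cite[Chapter IV]{ACGH}).

\medskip
\noindent
{\bf (A2) Theta divisors on the Jacobian.}
Let $g\geq1$ and let $F$ be a vector bundle of rank $r\geq1$ with $\chi(F)=0$,
defined over a field containing $\bC$. The determinant of a two-term complex
that computes $H^*(F\otimes N)$, $N\in J$, is a section of a line bundle on
$J$. This line bundle is numerically equivalent to $r$ times the principal
polarization \cite{Ra}. The section vanishes exactly where
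$H^0(F\otimes N)\neq0$. Hence this locus is either the whole of $J$ or the
support of an ample divisor $\Theta_F$, called the theta divisor of $F$.
If $\chi(F)>0$, then $H^0(F\otimes N)\neq0$ for all $N$.

Suppose that $0\rightarrow F'\rightarrow F\rightarrow F''\rightarrow0$ is an
exact sequence of non-zero bundles with $\chi=0$ and that $F$ has a theta
divisor. Then so do $F'$ and $F''$, and
$\Theta_F=\Theta_{F'}+\Theta_{F''}$ by the multiplicativity of the
determinant.

\medskip
\noindent
{\bf (A3) Dimensions in the Hitchin fibration.}
Let $g\geq2$, let $n$ divide $d$, and put $\delta=n^2(g-1)+1$. The space $\M$
is irreducible of dimension $2\delta$, and $h$ is proper \cite{Si}. Since
$\dim\A=\delta$, every component of every fibre has dimension at least
$\delta$.

By Laumon's theorem \cite{La}, the stable part of the nilpotent cone has
dimension at most $\delta$. A strictly semistable point of the nilpotent cone
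is represented by a direct sum of $k\geq2$ stable nilpotent Higgs bundles, of
ranks $n_1,\ldots,n_k$. Such points form a set of dimension at most
\be
\max\,\sum_{i=1}^k\bigl(n_i^2(g-1)+1\bigr)<\delta ,
\ee
where the inequality holds because $n^2-\sum_i n_i^2\geq k(k-1)\geq k$.
Thus the nilpotent cone has pure dimension $\delta$, and the general point of
each of its components is a stable Higgs bundle.

\end{document}
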